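\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Amenability and the ergodic theorem]{Group Extended Markov Systems, Amenability, and the Ergodic Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37D35, 43A07, 37C30.}
\keywords{Group extension; amenability; Perron-Frobenius operator; Gibbs measure; ergodic theorem.}

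\begin{abstract}
We give a short proof of Jaerisch's theorem that the spectral radius of the Perron-Frobenius operator of a group extended Markov system equals the exponential of the pressure of the base precisely when the group is amenable. The difficult implication, which goes back to Stadlbauer, is obtained from one application of the ergodic theorem and one application of the Gibbs inequality.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

By theorems of Kesten (\cite{Kesten59}) and Day (\cite{Day}), a countable group $G$ is amenable if and only if every random walk on $G$ has spectral radius one on $\ell^2(G)$. Stadlbauer (\cite{Stadlbauer}) and Jaerisch (\cite{Jaerisch}) carried this criterion over to walks whose increments are not independent, but are read off from a countable Markov shift equipped with a Gibbs measure. The purpose of this note is to give a simpler proof of the main theorem of \cite{Jaerisch}.

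Let $(\Sigma,\sigma)$ be a Markov shift over a countable alphabet $I$, and let $\Psi$ be a homomorphism from the free semigroup $I^*$ to a countable group $G$. These data define the \emph{group extended Markov system}
\[
\sigma\rtimes\Psi:\Sigma\times G\to\Sigma\times G,\qquad (x,g)\mapsto(\sigma x,\,g\Psi(x_1)).
\]
A potential $\varphi:\Sigma\to\R$ lifts to $\varphi\circ\pi_1$, where $\pi_1(x,g):=x$, and the Perron-Frobenius operator of the lift is
\[
\cL_{\varphi\circ\pi_1}f(x,g):=\sum_{i\in I:\ ix\in\Sigma}\e^{\varphi(ix)}f\big(ix,\,g\Psi(i)^{-1}\big).
\]
We write $\rho(\cL_{\varphi\circ\pi_1})$ for its spectral radius on Stadlbauer's space $\cH_\infty$, and $\cP(\varphi,\sigma)$ for the Gurevi\v{c} pressure. All definitions are recalled in Section \ref{sec:prelim}.

\begin{thm}[{\cite[Theorem 1.1]{Jaerisch}}]\label{thm:main}
Suppose that $\Sigma$ is topologically mixing and has the b.i.p.\ property, that $(\Sigma\times G,\sigma\rtimes\Psi)$ is irreducible, and that $\varphi:\Sigma\to\R$ is H\"older continuous with $\cP(\varphi,\sigma)<\infty$. Then
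\[
\log\rho(\cL_{\varphi\circ\pi_1})\le\cP(\varphi,\sigma),
\]
and equality holds if and only if $G$ is amenable.
\end{thm}

The difficulty lies in proving strict inequality for non-amenable $G$. For this, \cite{Jaerisch} refers to the proofs of \cite[Lemma 5.3, Theorem 5.4]{Stadlbauer}. There, uniform convexity of $\ell^2(G)$ produces a small loss of norm over a block of fixed length. To make these losses accumulate, one has to build systems of connecting words and to use H\"older continuity to keep the distortion below the loss. For finite alphabets, quantitative versions were found by Dougall (\cite{Dougall19}) and by Coulon, Dal'Bo and Sambusetti (\cite{CDS}); the latter authors combine uniform convexity with ultralimits of Banach spaces. Jaerisch, Rocha and Stadlbauer (\cite{JRS}) gave a more accessible form of Stadlbauer's argument for full shifts, and they reach the b.i.p.\ case by inducing. Dougall (\cite{Dougall21}) treats strongly positively recurrent shifts with ideas from twisted Patterson-Sullivan theory. These later papers also contain generalisations which we do not pursue.

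Our proof replaces the many small losses by a single large one. Let $\mu$ be the invariant Gibbs measure of $\varphi$, and let
\[
p_n(g):=\mu\{x\in\Sigma:\Psi(x_1\dots x_n)=g\},\qquad g\in G,
\]
be the distribution of the walk at time $n$. Denote by $\|q\|_*$ the norm of right convolution by $q$ on $\ell^2(G)$. As observed in \cite{Jaerisch}, the norm of $\e^{-n\cP(\varphi,\sigma)}\cL_{\varphi\circ\pi_1}^n$ agrees with $\|p_n\|_*$ up to a bounded factor. An operator has spectral radius less than one as soon as one of its powers has norm less than one. So no rate of decay is needed, and the following qualitative statement is enough.

\begin{prop}\label{prop:decay}
In the setting of Theorem \ref{thm:main}, if $G$ is not amenable, then $\lim_{n\to\infty}\|p_n\|_*=0$.
\end{prop}

The idea is as follows. A non-amenable group carries probability measures $\nu$ with $\|\nu\|_*$ arbitrarily small. Condition a long $\mu$-random word to contain, at a uniformly random position, a subword which spells a $\nu$-random element of $G$. By the ergodic theorem, this hardly changes the distribution of the long word. By the Gibbs inequality, the pieces before and after the subword can then be treated as independent, at the cost of a constant that does not depend on $\nu$. Thus $\|p_n\|_*$ is eventually at most a constant times $\|\nu\|_*$. The argument needs no inducing, no construction of almost invariant functions and no distortion estimate beyond the Gibbs inequality. We do not even have to normalise the potential.

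Stadlbauer's criterion follows at once, so the proof is a replacement for that part of \cite{Stadlbauer} as well.

\begin{cor}[{\cite[Theorem 5.4]{Stadlbauer}}]\label{cor:pressure}
In the setting of Theorem \ref{thm:main}, if $G$ is not amenable, then $\cP(\varphi\circ\pi_1,\sigma\rtimes\Psi)<\cP(\varphi,\sigma)$.
\end{cor}

\begin{rem}
The new ingredient is the proof of Proposition \ref{prop:decay}. The comparison of norms in Lemma \ref{lem:norms} is a variant of \cite[Lemma 3.2]{Jaerisch}, and the amenable case is handled as in that paper; we prove both in full. The finite set $H$ of remainders used below is reminiscent of the visibility conditions in \cite{Dougall19,CDS}. Exploiting the frequent occurrence of prescribed subwords is an old idea, familiar for instance from Kesten's pattern theorem (\cite{Kesten63}). Besides the ergodic theorem and Gelfand's formula, we quote only the existence of an ergodic Gibbs measure and the description of amenability by almost invariant vectors.
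\end{rem}

\section{Preliminaries}\label{sec:prelim}

For a matrix $A\in\{0,1\}^{I\times I}$, a finite or infinite word over $I$ is \emph{admissible} if $A(i,j)=1$ whenever $j$ directly follows $i$ in it. The \emph{Markov shift} $\Sigma\subset I^{\N}$ consists of the infinite admissible words, and $\sigma$ deletes the first letter. Let $\Sigma^n$ be the set of admissible words of length $n\ge1$ and let $\Sigma^*:=\bigcup_n\Sigma^n$. A word $\omega\in I^*$ has length $|\omega|$ and initial segments $\omega_{|k}$. The \emph{cylinder} $[\omega]$ is the set of $x\in\Sigma$ that begin with $\omega$; it is empty if $\omega$ is not admissible. The cylinders generate the topology of $\Sigma$.

\begin{defn}
We call $\Sigma$ \emph{irreducible} if any two letters $i,j$ can be joined to an admissible word $i\omega j$, and \emph{topologically mixing} if, for given $i,j$, the word $\omega$ can be chosen of any sufficiently large length. The \emph{big images and preimages (b.i.p.) property} asks for a finite set $\Lambda\subset I$ such that every letter can be preceded by a letter of $\Lambda$ and can be followed by a letter of $\Lambda$.
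\end{defn}

The system $(\Sigma\times G,\sigma\rtimes\Psi)$ is a Markov shift over $I\times G$, with transitions $(i,g)\to(j,g\Psi(i))$ for $A(i,j)=1$. Fix a letter $a\in I$. If the system is irreducible, then there is a path from $(a,\id)$ to $(a,g)$ for each $g\in G$. That is, we can fix words $\omega_g\in\Sigma^*$ such that
\begin{equation}\label{eq:loops}
\omega_g\text{ begins with }a,\qquad \omega_g a\in\Sigma^*,\qquad \Psi(\omega_g)=g.
\end{equation}

A potential $\varphi:\Sigma\to\R$ is \emph{H\"older continuous} if there are $V,\beta>0$ with $|\varphi(x)-\varphi(y)|\le V\e^{-\beta|\omega|}$ for all $\omega\in\Sigma^*$ and $x,y\in[\omega]$. With $S_n\varphi:=\sum_{k=0}^{n-1}\varphi\circ\sigma^k$, the \emph{Gurevi\v{c} pressure} is
\begin{equation}\label{eq:pressure}
\cP(\varphi,\sigma):=\limsup_{n\to\infty}\frac1n\log\sum_{\omega\in\Sigma^n:\ \omega_1=a,\ \omega a\in\Sigma^*}\e^{\sup_{[\omega]}S_n\varphi}.
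\end{equation}
The pressure $\cP(\varphi\circ\pi_1,\sigma\rtimes\Psi)$ of the extension is obtained by keeping only the terms with $\Psi(\omega)=\id$.

\begin{thm}[{\cite[Theorem 1]{Sarig}, \cite[Theorem 2.2.4]{MU}}]\label{thm:gibbs}
Let $\Sigma$ be topologically mixing with the b.i.p.\ property, and let $\varphi$ be H\"older continuous with $P:=\cP(\varphi,\sigma)<\infty$. There is a unique $\sigma$-invariant Borel probability measure $\mu$ on $\Sigma$ such that, for some $C\ge1$,
\begin{equation}\label{eq:gibbs}
C^{-1}\mu[\omega]\le\e^{S_n\varphi(x)-nP}\le C\mu[\omega]\qquad\text{for all }n\in\N,\ \omega\in\Sigma^n,\ x\in[\omega].
\end{equation}
This measure is ergodic.
\end{thm}

In particular, $\mu[\omega]>0$ for $\omega\in\Sigma^*$. Splitting the ergodic sum in \eqref{eq:gibbs} into three parts gives
\begin{equation}\label{eq:split}
\mu[uwu']\le C^4\,\mu[u]\,\mu[w]\,\mu[u']\qquad\text{for all }u,w,u'\in I^*.
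\end{equation}
For $\omega\in\Sigma^*$, the set $D_\omega:=\{x\in\Sigma:\omega x\in\Sigma\}$ contains $[i]$ for some $i\in\Lambda$, and so
\begin{equation}\label{eq:images}
\mu(D_\omega)\ge b:=\min_{i\in\Lambda}\mu[i]>0.
\end{equation}
Moreover, \eqref{eq:gibbs} gives $\mu(\omega B)\ge C^{-3}\mu[\omega]\mu(B)$ for cylinders $B\subset D_\omega$, hence for open sets, and by regularity for all Borel sets $B\subset D_\omega$. Therefore preimages of null sets under $x\mapsto\omega x$ are null, and $\cL_{\varphi\circ\pi_1}$ respects equality almost everywhere. It acts on the Banach space $\cH_\infty$ of measurable functions $f:\Sigma\times G\to\R$ with finite norm
\[
|f|_\infty:=\Big(\sum_{g\in G}\|f(\cdot,g)\|_{L^\infty(\mu)}^2\Big)^{1/2}.
\]
Its boundedness is part of Lemma \ref{lem:norms}.

We turn to the group. Let $\delta_g$ be the indicator function of $\{g\}$. For $q\in\ell^1(G)$ and $v\in\ell^2(G)$, put
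\[
(v*q)(g):=\sum_{h\in G}v(gh^{-1})q(h),\qquad \|q\|_*:=\sup_{\|v\|_2=1}\|v*q\|_2 .
\]
Then $\|q\|_*\le\|q\|_1$ and $\|q*r\|_*\le\|q\|_*\|r\|_*$. If $q\ge0$, the supremum may be taken over $v\ge0$. Consequently, $0\le q\le r$ implies $\|q\|_*\le\|r\|_*$.

The group $G$ is \emph{amenable} if and only if, for each finite non-empty $E\subset G$ and each $\eta>0$, some unit vector $v\in\ell^2(G)$ satisfies $\|v*\delta_g-v\|_2<\eta$ for all $g\in E$ (\cite[Theorem G.3.2]{BHV}). We use this in the following classical form, due to Kesten and Day (\cite{Kesten59,Day}), and we recall the proof for completeness.

\begin{lem}\label{lem:kesten}
If $G$ is amenable, then $\|q\|_*=1$ for every probability measure $q$ on $G$. If $G$ is not amenable, then there are finitely supported probability measures $\nu$ on $G$ with $\|\nu\|_*$ arbitrarily small.
\end{lem}

\begin{proof}
If $G$ is amenable and $v$ is as above, then $\|v*q-v\|_2\le\eta+2q(G\setminus E)$, which can be made arbitrarily small. If $G$ is not amenable, choose $E$ and $\eta$ for which there is no such $v$. By the parallelogram law, every unit vector $v$ satisfies $\|v+v*\delta_g\|_2\le\sqrt{4-\eta^2}$ for some $g\in E$. Hence $\nu_0:=(2|E|)^{-1}\sum_{g\in E}(\delta_{\id}+\delta_g)$ has $\|\nu_0\|_*<1$, and we take for $\nu$ a high convolution power of $\nu_0$.
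\end{proof}

\section{Proofs}

Throughout this section the hypotheses of Theorem \ref{thm:main} are in force. We write $\cL:=\cL_{\varphi\circ\pi_1}$, and $P,\mu,C,b$ are as in Section \ref{sec:prelim}. Recall that $p_n=\sum_{\omega\in\Sigma^n}\mu[\omega]\,\delta_{\Psi(\omega)}$ is a probability measure on $G$.

\begin{lem}\label{lem:norms}
For all $n\in\N$, the operator norm of $\cL^n$ on $\cH_\infty$ satisfies
\[
bC^{-1}\|p_n\|_*\le\e^{-nP}\|\cL^n\|\le C\|p_n\|_* .
\]
\end{lem}

\begin{proof}
Iterating the definition of $\cL$ gives
\[
\e^{-nP}\cL^nf(x,g)=\sum_{\omega\in\Sigma^n:\ x\in D_\omega}\e^{S_n\varphi(\omega x)-nP}f\big(\omega x,\,g\Psi(\omega)^{-1}\big).
\]
Given $f\in\cH_\infty$, let $v(g):=\|f(\cdot,g)\|_{L^\infty(\mu)}$, so that $\|v\|_2=|f|_\infty$. By \eqref{eq:gibbs}, the sum has modulus at most $C(v*p_n)(g)$ for almost every $x$. This is the upper bound.

Conversely, given $v\ge0$ in $\ell^2(G)$, let $f(x,g):=v(g)$, so that again $|f|_\infty=\|v\|_2$. Integrating over $x$ and using \eqref{eq:gibbs} and \eqref{eq:images}, we get
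\[
\e^{-nP}\|\cL^nf(\cdot,g)\|_{L^\infty(\mu)}\ge C^{-1}\sum_{\omega\in\Sigma^n}\mu(D_\omega)\,\mu[\omega]\,v\big(g\Psi(\omega)^{-1}\big)\ge bC^{-1}(v*p_n)(g).
\]
This is the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
With the words from \eqref{eq:loops}, let $z:=\omega_{\id}$ and $H:=\{\Psi(z_{|k}):1\le k\le|z|\}$. This finite set contains $\id$. By Lemma \ref{lem:kesten}, it suffices to show that every probability measure $\nu$ on $G$ with finite support $E$ satisfies
\begin{equation}\label{eq:key}
\limsup_{m\to\infty}\|p_m\|_*\le C^4\,|H|\,\|\nu\|_* .
\end{equation}

Let $N:=\max_{g\in E}|\omega_g|$. For $g\in E$, let $w_g\in\Sigma^N$ consist of the first $N$ letters of $\omega_gzzz\dots\in\Sigma$. Since $\Psi(z)=\id$, we have $\Psi(w_g)\in gH$, that is, $\delta_{\Psi(w_g)}\le\delta_g*\1_H$. Define
\[
F:=\sum_{g\in E}\nu(g)\frac{\1_{[w_g]}}{\mu[w_g]},\qquad F_n:=\frac1n\sum_{j=1}^nF\circ\sigma^j .
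\]
As $\int F\,d\mu=1$, the ergodic theorem shows that $F_n\to1$ in $L^1(\mu)$.

Now fix $n$ and put $m:=n+N+1$. Consider the linear map
\[
Q:L^1(\mu)\to\ell^1(G),\qquad Q(\psi):=\sum_{\omega\in\Sigma^m}\Big(\int_{[\omega]}\psi\,d\mu\Big)\delta_{\Psi(\omega)} .
\]
It satisfies $Q(1)=p_m$ and $\|Q(\psi)\|_*\le\|Q(\psi)\|_1\le\|\psi\|_{L^1(\mu)}$. For $w\in\Sigma^N$ and $1\le j\le n$, inequality \eqref{eq:split} gives
\[
Q(\1_{[w]}\circ\sigma^j)=\sum_{u\in\Sigma^j,\ u'\in\Sigma^{n+1-j}}\mu[uwu']\,\delta_{\Psi(u)\Psi(w)\Psi(u')}
\le C^4\mu[w]\;p_j*\delta_{\Psi(w)}*p_{n+1-j}.
\]
Taking $w=w_g$, multiplying by $\nu(g)/\mu[w_g]$ and summing over $g\in E$, we obtain
\[
0\le Q(F\circ\sigma^j)\le C^4\;p_j*\nu*\1_H*p_{n+1-j}.
\]
Since the two outer factors are probability measures, it follows that $\|Q(F\circ\sigma^j)\|_*\le C^4|H|\,\|\nu\|_*$. Averaging over $j$ yields
\[
\|p_m\|_*\le\|Q(1-F_n)\|_*+\|Q(F_n)\|_*\le\|1-F_n\|_{L^1(\mu)}+C^4|H|\,\|\nu\|_* ,
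\]
and \eqref{eq:key} follows on letting $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Gelfand's formula and Lemma \ref{lem:norms},
\begin{equation}\label{eq:radius}
\rho(\cL)=\e^{P}\lim_{n\to\infty}\|p_n\|_*^{1/n}\le\e^{P}.
\end{equation}
If $G$ is amenable, then $\|p_n\|_*=1$ for all $n$ by Lemma \ref{lem:kesten}, so equality holds. If $G$ is not amenable, then Proposition \ref{prop:decay} provides an $n$ with $C\|p_n\|_*<1$. For this $n$, Lemma \ref{lem:norms} gives $\rho(\cL)^n\le\|\cL^n\|<\e^{nP}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pressure}]
By \eqref{eq:gibbs}, the terms of the sum in \eqref{eq:pressure} with $\Psi(\omega)=\id$ add up to at most $C\e^{nP}p_n(\id)$, and $p_n(\id)\le\|\delta_{\id}*p_n\|_2\le\|p_n\|_*$. Hence \eqref{eq:radius} gives $\cP(\varphi\circ\pi_1,\sigma\rtimes\Psi)\le\log\rho(\cL)$, which is less than $P$ by Theorem \ref{thm:main}.
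\end{proof}

\begin{rem}
H\"older continuity entered only through Theorem \ref{thm:gibbs}. The proof of Proposition \ref{prop:decay} applies unchanged to any ergodic invariant probability measure which is positive on admissible cylinders and satisfies \eqref{eq:split} for some constant $C$.
\end{rem}

\end{document}
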